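\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\pp}{\mathbf p}
\newcommand{\ud}{\underline\delta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Arbitrarily many blow-up points in every domain]{Solutions with arbitrarily many blow-up points for the Brezis--Nirenberg problem in every four-dimensional domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35B44, 35B33, 35J25}
\keywords{Brezis--Nirenberg problem; blowing-up solutions; sign-changing solutions; Lyapunov--Schmidt reduction; linking.}

\begin{abstract}
We prove that in every smooth bounded domain of $\R^4$ the Brezis--Nirenberg problem $-\Delta u=u^3+\e u$ has solutions which blow up, as $\e\to0$, at an arbitrarily large number of distinct points. No symmetry, topological condition or nondegeneracy is assumed. The solutions have one positive peak and many negative ones, and they exist for every small $\e$. In a generic domain there are, for infinitely many $j$, solutions made of exactly one positive and $j$ negative bubbles.
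\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the Brezis--Nirenberg problem \cite{BN} in dimension four,
\begin{equation}\label{pb}
-\Delta u=u^3+\e u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^4$ is a smooth bounded domain and $\e>0$ is small. Since the cubic power is critical, solutions may blow up as $\e\to0$. Near a simple blow-up point they resemble, up to the sign, one of the bubbles
\[
U_{\delta,\xi}(x)=\frac{2\sqrt2\,\delta}{\delta^2+|x-\xi|^2},\qquad \delta>0,\ \xi\in\R^4 .
\]

Positive solutions with one peak were studied by Han \cite{H} and Rey \cite{R}; for dimension four see also Pistoia and Rocci \cite{PR}. K\"onig and Laurain \cite{KL} showed that the peaks of a positive multi-bubble solution form a critical point of a function built from the Green function. The converse is due to Musso and Pistoia \cite{MP} in dimensions $N\ge5$. In dimension four it is due to Pistoia, Rago and Vaira \cite{PRV1}, who construct a solution from any stable critical set, at a positive level, of the least eigenvalue of the matrix $M$ defined below. They verify this hypothesis in dumb-bells, and in thin annuli for two and four peaks. For positive solutions some assumption on the domain is unavoidable, because convexity is an obstruction to multiple peaks (see Grossi and Takahashi \cite{GT}).

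Once the sign is allowed to change, it is natural to ask how many blow-up points an \emph{arbitrary} domain can carry. Two peaks of opposite sign exist in every domain if $N\ge5$ \cite{MiP}, and the same holds for the slightly subcritical problem \cite{BMP}. Towers of many bubbles were built in \cite{PW,Pr}, but a tower has only one blow-up point. The constructions with more points that we know of need special domains. Bartsch, D'Aprile and Pistoia \cite{BDP} found four peaks for the slightly subcritical problem in convex symmetric domains. Polygonal configurations in balls and annuli appear in \cite{PRV2,Ra}, and \cite{PRV2} also gives a general criterion in dimension four, again conditional on a stable critical set. The multi-bubble solutions of \cite{LVWW} live in general domains, but they blow up as the parameter tends to an eigenvalue and not to zero.

The work closest to ours is \cite{PRV3}. There Pistoia, Rago and Vaira place a positive peak at the centre of a ball and surround it with a ring of negative ones. They conjecture that every smooth bounded domain of $\R^5$ has solutions with one positive peak near a minimum point of the Robin function and any large number of negative peaks, which they expect to lie in a thin boundary layer. We use this sign pattern to show that in dimension four the number of blow-up points is unbounded in every domain.

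To state the result we need some notation. We normalize the Dirichlet Green function of $\Omega$ as
\[
G(x,y)=|x-y|^{-2}-H(x,y),\qquad -\Delta G(\cdot,y)=4\pi^2\delta_y ,
\]
which is $4\pi^2$ times the usual one. The Robin function is $\tau(x)=H(x,x)$, and $\Lambda_0=\min_\Omega\tau>0$. For $j\ge0$ let $\X_j$ be the set of pairs $(y,t)$, where $y=(y_0,\dots,y_j)$ consists of distinct points of $\Omega$ and $t\in(0,\infty)^j$. Let $M(y)$ be the symmetric matrix with entries $\tau(y_i)$ on the diagonal and $-G(y_i,y_l)$ off the diagonal, and set
\[
Q(y,t)=\frac{\langle M(y)s,s\rangle}{|s|^2},\qquad s=(1,-t_1,\dots,-t_j).
\]
Finally, $P$ denotes the projection onto $H^1_0(\Omega)$ and $\|u\|^2=\int_\Omega|\nabla u|^2$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^4$ be a smooth bounded domain, $K\in\mathbb N$ and $\eta>0$. There exist $k\in\mathbb N$ and $C,\e_0>0$ such that for every $\e\in(0,\e_0)$ problem \eqref{pb} has a solution
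\begin{equation}\label{form}
u_\e=PU_{\delta_0,\xi_0}-\sum_{i=1}^mPU_{\delta_i,\xi_i}+\phi,\qquad K\le m\le k,\quad \|\phi\|\le C\e\delta_0,
\end{equation}
where $m,\delta_i,\xi_i,\phi$ depend on $\e$. Every sequence $\e\to0$ has a subsequence along which $m$ is constant and, after relabelling, the following holds for some $j$ with $K\le j\le m$.
\begin{itemize}
\item[(i)] $(\xi_0,\dots,\xi_j,\delta_1/\delta_0,\dots,\delta_j/\delta_0)$ converges to a critical point $(y,t)\in\X_j$ of $Q$, with $\Lambda_0<Q(y,t)\le\Lambda_0+\eta$, and
\[
\e\log\delta_i^{-1}\to2Q(y,t),\qquad i=0,\dots,j .
\]
\item[(ii)] The bubbles with $i>j$, if there are any, satisfy $\delta_i=o(\delta_0)$ and stay at a positive distance from $y_0,\dots,y_j$.
\end{itemize}
In particular $u_\e$ blows up at the $j+1>K$ distinct interior points $y_0,\dots,y_j$, with exactly one bubble at each of them.
\end{theorem}

In a generic domain the extra bubbles in (ii) can be avoided and no subsequence is needed.

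\begin{theorem}\label{generic}
Let $\Omega$ belong to a suitable residual set of smooth bounded domains of $\R^4$, for the $C^\infty$ topology. Then for infinitely many $j$ there is a critical point $(y,t)\in\X_j$ of $Q$ such that, for every small $\e$, problem \eqref{pb} has a solution of the form \eqref{form} with $m=j$, and
\[
\xi_i\to y_i,\qquad \delta_i/\delta_0\to t_i,\qquad \e\log\delta_0^{-1}\to2Q(y,t)\qquad\text{as }\e\to0 .
\]
\end{theorem}

Theorem \ref{main} is a four-dimensional counterpart of the conjecture in \cite{PRV3}, with one reservation: the number of peaks is as large as we wish, but it is not prescribed. We make no claim in dimension five.

The proof has two main ideas. The first is that the positive peak acts as a puncture, so the boundary is a nontrivial cycle for the negative peaks even when $\Omega$ is contractible. We spread $k$ negative peaks on a hypersurface close to $\partial\Omega$ and link this family with the configurations lying on $k$ rays from the positive peak. For large $k$ the mutual attraction of the peaks dominates, and the min-max level of $Q$ lies in $(\Lambda_0,\Lambda_0+Ck^{-1/3}]$. Configurations with few peaks have no critical value there. The use of many mutually attracting bubbles goes back to Bahri and Coron \cite{BC}, and a similar linking around a hole was used for the Liouville equation by del Pino, Kowalczyk and Musso \cite{DKM}. Positive solutions crowned by many negative bubbles appear, under symmetry, in \cite{DMPP,GLPY}.

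The second idea deals with a real loss of compactness: some of the $k$ bubbles may disappear, and the critical points of $Q$ that remain need not be stable under perturbation. We therefore do not perturb from $Q$. We run the min-max for the exact reduced energy, on a compact set of parameters in which the rates of the negative bubbles may be extremely small. We show that no constraint is active except the lower bound on these rates, and we remove that bound by a weak limit.

Section \ref{sec:red} describes a reduction which is uniform with respect to the rates. Section \ref{sec:lim} studies the function $Q$. Theorem \ref{main} is proved in Section \ref{sec:proof} and Theorem \ref{generic} in Section \ref{sec:gen}. The estimates behind the reduction are collected in Appendix \ref{app}.

\section{The reduction procedure}\label{sec:red}

\subsection{Preliminaries}
We write $\|\cdot\|_r$ for the $L^r$ norm, $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $f\asymp g$ when $f/g$ lies between two positive constants. Solutions of \eqref{pb} are the critical points in $H^1_0(\Omega)$ of
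\[
I(u)=\int_\Omega\Big(\frac12|\nabla u|^2-\frac\e2u^2-\frac14u^4\Big).
\]
The energy of a bubble is $b=\frac14\int_{\R^4}U_{1,0}^4$. We use the classical estimates (see \cite{Z} for the first one)
\begin{equation}\label{green}
\begin{gathered}
G(x,y)\asymp\frac{d(x)d(y)}{|x-y|^2\,(|x-y|+d(x)+d(y))^2},\\
0<H(x,y)\le\frac1{d(x)d(y)},\qquad \tau\asymp d^{-2}.
\end{gathered}
\end{equation}
By the maximum principle $0<PU_{\delta,\xi}<U_{\delta,\xi}$ and
\begin{equation}\label{proj}
U_{\delta,\xi}-PU_{\delta,\xi}=2\sqrt2\,\delta H(\cdot,\xi)\big(1+O(\delta^2/d(\xi)^2)\big).
\end{equation}

Under blow-up at a boundary point $\Omega$ becomes the half-space $\R^4_+=\{z_4>0\}$, and $G$ becomes $G_+(z,z')=|z-z'|^{-2}-|z-\bar z'|^{-2}$, where the bar denotes reflection. The regular parts converge locally uniformly with all derivatives. Given finitely many distinct points $z_m\in\R^4_+$ and weights $s_m>0$, put $R_m=s_m|\cdot-z_m|^{-2}-\sum_ls_lG_+(\cdot,z_l)$. Then
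\begin{equation}\label{half}
\sum_ms_m\,\partial_4R_m(z_m)=-2\sum_{m,l}s_ms_l\frac{(z_m+z_l)_4}{|z_m-\bar z_l|^4}<0,
\end{equation}
because the terms coming from $|z_m-z_l|^{-2}$ cancel in pairs.

\subsection{The ansatz}
Fix $k\ge1$. For $\pp=(\xi_0,\dots,\xi_k,\delta_0,\dots,\delta_k)$ put $U_i=U_{\delta_i,\xi_i}$, $d_i=d(\xi_i)$, $\sigma_0=1$, $\sigma_i=-1$ for $i\ge1$, and
\[
W=\sum_{i=0}^k\sigma_iPU_i .
\]
The ball $B(\xi_i,\delta_i)$ is called the \emph{core} of the $i$-th bubble. We define
\begin{gather*}
\Lambda=\frac\e2\log\frac1{\delta_0},\qquad t_i=\frac{\delta_i}{\delta_0},\qquad \Xi=\tau(\xi_0)+\sum_{i\ge1}t_iG(\xi_0,\xi_i),\\
\omega_{il}=\frac{\delta_i\delta_l}{\delta_i^2+\delta_l^2+|\xi_i-\xi_l|^2},\qquad
E=\delta_0^2+\sum_{i\ge1}\frac{\delta_i^2}{d_i^2}+\sum_{\substack{i,l\ge1\\ i\ne l}}\omega_{il}.
\end{gather*}
For a fixed constant $C_0$ we consider the parameters which satisfy
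\begin{equation}\label{range}
C_0^{-1}<\Lambda<C_0,\qquad \Xi<C_0,\qquad |\xi_i-\xi_0|>C_0^{-1}\ \ (i\ge1),\qquad E<2\e .
\end{equation}
All estimates in this section are uniform in this range as $\e\to0$. The negative bubbles may be arbitrarily concentrated, close to each other, or close to the boundary. By \eqref{green} and \eqref{range}, $\xi_0$ stays in a compact subset of $\Omega$, $\omega_{0i}\le CE$ and
\begin{equation}\label{td}
t_id_i\le C .
\end{equation}

Let $\zeta_{i0}=\delta_i\partial_{\delta_i}U_i$ and $\zeta_{i\alpha}=\delta_i\partial_{(\xi_i)_\alpha}U_i$ for $\alpha=1,\dots,4$. Fix a smooth radial function $\chi\ge0$, $\chi\not\equiv0$, supported in the unit ball, and set
\[
Z_{i\alpha}=\chi\Big(\frac{x-\xi_i}{\delta_i}\Big)U_i^2\zeta_{i\alpha}.
\]
We look for $u\in H^1_0(\Omega)$ and real numbers $c_{i\alpha}$ such that
\begin{equation}\label{aux}
-\Delta u-\e u-u^3=\sum_{i,\alpha}c_{i\alpha}Z_{i\alpha},\qquad \int_\Omega(u-\sigma_iU_i)Z_{i\alpha}=0\quad\text{for all }i,\alpha .
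\end{equation}
Each side condition involves the parameters of one bubble only, and $\int U_iZ_{i\alpha}$ does not depend on $\pp$.

\subsection{The reduced energy}
The main term of the energy is
\begin{equation}\label{model}
\mathcal M=\sum_{i=0}^k\big(\tau(\xi_i)-\Lambda\big)\delta_i^2-\sum_{i\ne l}\sigma_i\sigma_l\big(\omega_{il}-\delta_i\delta_lH(\xi_i,\xi_l)\big).
\end{equation}
The next proposition is proved in the Appendix.

\begin{proposition}\label{red}
For small $\e$ there is a smooth map $\pp\mapsto(u,c)$ on the range \eqref{range} which solves \eqref{aux}, with
\begin{equation}\label{phi}
\|u-W\|\le C(E+\e\sqrt E)=o(\sqrt E),\qquad |c|\le CE .
\end{equation}
The function $J(\pp)=I(u)-(k+1)b$ has the following properties.
\begin{itemize}
\item[(i)] If $\partial_{\delta_i}J=0$ and $\nabla_{\xi_i}J=0$ for some $i$, then $c_{i\alpha}=0$ for that $i$ and all $\alpha$.
\item[(ii)] Keeping $\Lambda$ fixed when $\mathcal M$ is differentiated, we have
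\begin{equation}\label{exp}
J=16\pi^2\mathcal M+o(E),\qquad \delta_i\partial_{\delta_i}J=16\pi^2\delta_i\partial_{\delta_i}\mathcal M+o(E).
\end{equation}
\end{itemize}
\end{proposition}

As in \cite{PRV1}, the derivatives with respect to the points are computed by a local Pohozaev identity. With our side conditions this identity is exact.

\begin{lemma}\label{flux}
Let $B\Subset\Omega$ be a ball whose boundary meets no closed core, and let $e\in\R^4$. Then
\begin{equation}\label{poh}
\sum_{\xi_i\in B}e\cdot\nabla_{\xi_i}J=\Pi(u):=\int_{\partial B}\Big[\partial_\nu u\,\partial_eu-\Big(\frac{|\nabla u|^2}2-\frac\e2u^2-\frac{u^4}4\Big)e\cdot\nu\Big].
\end{equation}
\end{lemma}

\begin{proof}
The integrals $\int uZ_{i\alpha}$ do not depend on $\pp$, and $\nabla_{\xi_i}Z_{i\alpha}=-\nabla_xZ_{i\alpha}$. Hence $e\cdot\nabla_{\xi_i}J=-\sum_\alpha c_{i\alpha}\int Z_{i\alpha}\partial_eu$. The left side of \eqref{poh} is therefore $\int_B(\Delta u+\e u+u^3)\partial_eu$, and we integrate by parts.
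\end{proof}

We use \eqref{poh} as follows. Let $\e\to0$, $\gamma\to0$ and $B=B(x,r)$, where $x$ and $r$ may vary along the sequence. Suppose that
\[
\frac{r\,u(x+rz)}{2\sqrt2\,\gamma}\to\frac s{|z|^2}+R(z)
\]
in $H^1$ of a neighbourhood of the unit sphere which meets no rescaled core, with $R$ harmonic near the closed unit ball. By elliptic estimates the convergence is $C^2$ near the sphere, and \eqref{poh} gives
\begin{equation}\label{force}
\frac r{\gamma^2}\sum_{\xi_i\in B}\nabla_{\xi_i}J\to-32\pi^2s\,\nabla R(0).
\end{equation}

\section{The reduced problem}\label{sec:lim}

For $(y,t)\in\X_j$ we write, with indices $i,l\ge1$,
\[
L=\sum_it_iG(y_0,y_i),\qquad A=\sum_it_i^2\tau(y_i),\qquad B=\sum_{i\ne l}t_it_lG(y_i,y_l),
\]
and, as before, $\Xi=\tau(y_0)+L$. For $\Lambda\ge0$ set
\[
F=(Q-\Lambda)(1+|t|^2)=\tau(y_0)+2L+A-B-\Lambda(1+|t|^2).
\]
We also introduce the field of the configuration and its regular parts,
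\[
\psi=G(\cdot,y_0)-\sum_{i\ge1}t_iG(\cdot,y_i),\qquad R_i=\psi+t_i|\cdot-y_i|^{-2}\quad(i\ge1).
\]
Direct differentiation gives
\begin{equation}\label{dF}
\partial_{t_i}F=2\big(R_i(y_i)-\Lambda t_i\big),\qquad \nabla_{y_i}F=2t_i\nabla R_i(y_i),
\end{equation}
and
\begin{equation}\label{euler}
t\cdot\nabla_tF=2(F-\Xi+\Lambda).
\end{equation}
A point is critical for $Q$ with value $\Lambda$ if and only if $F=0$ and $\nabla_{y,t}F=0$. In that case $\Xi=\Lambda$.

\subsection{Two obstructions}
Let $Df=x\cdot\nabla f+f$. Both obstructions rest on the antisymmetry of
\begin{equation}\label{D}
D_x|x-x'|^{-2}=\frac{|x'|^2-|x|^2}{|x-x'|^4}.
\end{equation}
The first one keeps the negative peaks away from the positive peak.

\begin{lemma}\label{ball}
There is $r_0>0$, depending only on $\Omega$, with the following property. Let $j\ge0$, $(y,t)\in\X_j$, $\Lambda\ge0$ and $\Xi\le\Lambda_0+1$. Assume that
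\[
\partial_{t_i}F=0,\qquad (y_i-y_0)\cdot\nabla_{y_i}F\ge0,\qquad i=1,\dots,j.
\]
Then $d(y_0)\ge8r_0$ and $|y_i-y_0|\ge2r_0$ for $i\ge1$. Moreover $\psi>0$ and $(x-y_0)\cdot\nabla\psi<0$ on the sphere $|x-y_0|=r_0$.
\end{lemma}

\begin{proof}
Choose $r_1>0$ such that $d\ge2r_1$ on $\{\tau\le\Lambda_0+1\}$, take $r_0\le r_1/4$, and put the origin at $y_0$. Since $L\le1$, we have $\sum t_ld(y_l)\le C$. By \eqref{green}, on $B(0,r_1/2)$
\[
\psi=|x|^{-2}-\sum_{l\ge1,\ |y_l|<r_1}t_l|x-y_l|^{-2}+O(1)\quad\text{in }C^1,
\]
with constants independent of $j$. By \eqref{dF} the assumptions give $DR_i(y_i)\ge0$. Let $\mathcal C$ be the set of $i\ge1$ with $|y_i|<2r_0$. In the sum $\sum_{i\in\mathcal C}t_iDR_i(y_i)$, by \eqref{D}, the interactions within $\mathcal C$ cancel and those with $2r_0\le|y_l|<r_1$ are negative. Hence
\[
0\le\sum_{i\in\mathcal C}t_i\big(C-|y_i|^{-2}\big),
\]
and $\mathcal C$ is empty if $r_0$ is small.

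Now $G(\cdot,0)-\psi$ is harmonic and nonnegative in $B(0,2r_0)$, and equals $L\le1$ at the centre. So on $|x|=r_0$ it is $O(1)$ and its gradient is $O(1/r_0)$. The last assertion follows for small $r_0$.
\end{proof}

The second obstruction says that critical values just above $\Lambda_0$ need many peaks.

\begin{lemma}\label{few}
For every $K$ there is $\eta_K>0$ such that, for $0\le j<K$, the function $Q$ on $\X_j$ has no critical value in $(\Lambda_0,\Lambda_0+\eta_K]$.
\end{lemma}

\begin{proof}
For $j=0$ we have $Q=\tau$. This function is proper, and a real-analytic function has finitely many critical values on a compact set \cite{SS}.

Let $j\ge1$, and suppose that there is a sequence of critical points in $\X_j$ with values $\Lambda\to\Lambda_0$. We pass to subsequences freely and write $d_l=d(y_l)$. From $\Xi=\Lambda$ we get $L\to0$. By Lemma \ref{ball}, $G(y_0,y_l)\asymp d_l$ for $l\ge1$. Choose $i\ge1$ which maximizes $t_ld_l+t_l^2/d_l^2$, call the maximum $a$, and put $r=t_i/\sqrt a$. Then $r\le d_i$ and $r^2\le t_i/d_i$, so $r^4\le t_id_i\to0$. We dilate by the factor $1/r$ near $y_i$ and consider the function $(r^2/t_i)\psi=(t_i/a)\psi$. There are two cases.

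\emph{(a) $d_i/r\to\infty$.} Then $a=(1+o(1))t_id_i$, and we use $t_l\le a/d_l$. The rescaled domain tends to $\R^4$, and $(t_i/a)G(\cdot,y_0)$ tends to a constant $\beta>0$.

\emph{(b) $d_i\asymp r$.} Then we use $t_l\le\sqrt a\,d_l$. The rescaled domain tends to $\R^4_+$, and $(t_i/a)G(\cdot,y_0)$ tends to $\beta z_4$ with $\beta\ge0$.

In both cases \eqref{green} gives, for $l\ge1$ and $|x-y_i|=O(r)$,
\[
(t_i/a)\,t_lG(x,y_l)\le Cr^2|x-y_l|^{-2},
\]
and $t_l\le Ct_i$ if $|y_l-y_i|=O(r)$. So the only points that contribute to the limit are those in
\[
\mathcal C=\{m\ge1:\ |y_m-y_i|=O(r),\ t_m\asymp t_i\},
\]
and they satisfy $d_m\asymp d_i$. No other point $y_l$ is at distance $o(r)$ from a point $y_m$ with $m\in\mathcal C$. Indeed, $\partial_{t_l}F=0$ would then give
\[
t_mG(y_l,y_m)\le G(y_l,y_0)+t_l\tau(y_l)\le Ct_i/r^2,
\]
while the left side is much larger than $t_i/r^2$. The limit field is therefore
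\[
\beta-\sum_{m\in\mathcal C}s_m|z-z_m|^{-2}\qquad\text{or}\qquad \beta z_4-\sum_{m\in\mathcal C}s_mG_+(z,z_m),
\]
with distinct $z_m$ and $s_m>0$. By \eqref{dF} and $r\to0$, its regular part at each $z_m$ vanishes at $z_m$ together with its gradient.

Apply $D$ to the regular part at $z_m$, multiply by $s_m$ and sum, the origin being on $\partial\R^4_+$ in case (b). By \eqref{D} all interactions cancel, including the reflected ones. What remains is $\beta\sum s_m=0$ in case (a) and $2\beta\sum s_m(z_m)_4=0$ in case (b). Thus we are in case (b) with $\beta=0$, and this contradicts \eqref{half}.
\end{proof}

\subsection{A linking}
On $\X_k$ consider the map
\[
\Theta(y,t)=\Big(\frac{y_1-y_0}{|y_1-y_0|},\dots,\frac{y_k-y_0}{|y_k-y_0|},\ \sum_{i=1}^kt_i\Big)\in(S^3)^k\times\R .
\]

\begin{lemma}\label{link}
Let $0<\eta\le1/2$ and $\Lambda_+=\Lambda_0+\eta$. There exist an integer $k$, distinct points $q_1,\dots,q_k\in S^3$, numbers $\ell>0$ and $\Lambda_0<\Lambda_-<\Lambda_*<\Lambda_+$, and a compact set $\mathcal T\subset\X_k$, which is the closure of an open subset of a $(3k+1)$-dimensional submanifold, with the following properties.
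\begin{itemize}
\item[(a)] $\Lambda_-$ is not a critical value of $Q$ on any $\X_j$.
\item[(b)] On $\mathcal T$ we have $Q<\Lambda_+$, $\Xi<\Lambda_+$ and $|y_i-y_0|>r_0$. On $\partial\mathcal T$ we have $Q<\Lambda_-$.
\item[(c)] $(q,\ell)\notin\Theta(\partial\mathcal T)$, and the mod $2$ degree of $\Theta|_{\mathcal T}$ at $(q,\ell)$ is $1$.
\item[(d)] If $\Theta(y,t)=(q,\ell)$, $|y_i-y_0|\ge r_0$ for $i\ge1$, $\Xi\le\Lambda_0+1$ and $\Lambda\le\Lambda_+$, then
\[
F\ge\Xi-\Lambda+2(\Lambda_*-\Lambda_0)+A/2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix a minimum point $y_0$ of $\tau$. For small $h$ the hypersurface $\Gamma=\{d=h\}$ can be partitioned into at most $Ch^{-3}$ cells of diameter at most $h$. Let $k=\lceil ah^{-3}\rceil$, with $a\ge1$ to be chosen. Take distinct points $y_1,\dots,y_k\in\Gamma$ and $t_i=\theta h^3$ with $0<\theta\le1$. By the Cauchy--Schwarz inequality, at least $(ca-1)k$ ordered pairs of these points lie in a common cell. For such pairs $G\ge ch^{-2}$. Hence, with constants independent of $a$ and $h$,
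\[
L\le Ckh^4\theta,\qquad A\le Ckh^4\theta^2,\qquad B\ge c(ca-1)kh^4\theta^2 .
\]
We fix $a$ so large that $B>2L+A$ when $\theta=1$. Since $(Q-\Lambda_0)(1+|t|^2)\le2L+A-B$, we obtain
\begin{equation}\label{upper}
Q\le\Lambda_0+C_1h\theta,\qquad \Xi\le\Lambda_0+C_1h,\qquad Q<\Lambda_0\ \text{ if }\theta=1 .
\end{equation}
Now fix $h$ with $C_1h<\eta$ and $h<r_0$, and choose any distinct $q_1,\dots,q_k$.

Let $(y,t)$ be as in (d). The points $y_i$ lie on distinct rays and outside $B(y_0,r_0)$, so their mutual distances are at least some $c_k>0$. Thus $G(y_i,y_l)\le C_kG(y_0,y_i)$ and $B\le C_k\ell L$. Moreover
\[
L+A\ge c\sum_i\Big(t_id(y_i)+\frac{t_i^2}{d(y_i)^2}\Big)\ge c\sum_it_i^{4/3}\ge ck^{-1/3}\ell^{4/3}.
\]
For small $\ell$ it follows that
\[
F-(\Xi-\Lambda)-\frac A2\ge\frac{L+A}2-\Lambda_+\ell^2\ge\frac c4k^{-1/3}\ell^{4/3}.
\]
We fix such an $\ell<kh^3$. Then (d) holds for some $\Lambda_*\in(\Lambda_0,\Lambda_+)$. By Sard's theorem there is $\Lambda_-\in(\Lambda_0,\Lambda_*)$ which satisfies (a).

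Choose $\theta_1<\ell/(kh^3)$ positive with $C_1h\theta_1<\Lambda_--\Lambda_0$. Let $\mathcal T$ be the closure of
\[
\big\{(y_1,\dots,y_k,\theta)\in\Gamma^k\times(\theta_1,1):\ |y_i-y_l|>\rho\ \text{ for }i\ne l\big\}.
\]
If $\rho<c_k$ is small, then $B$ is so large where two points are at distance $\rho$ that $Q<\Lambda_0$ there. Together with \eqref{upper} this proves (b). All solutions of $\Theta=(q,\ell)$ in $\Gamma^k\times\R$ lie in the interior of $\mathcal T$. The radial projection $\Gamma\to S^3$ from $y_0$ has degree one, because $\Gamma$ bounds a region containing $y_0$. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We may assume that $\eta\le\min\{\eta_K,1/2\}$, and we fix the objects given by Lemma \ref{link}. By compactness there is $\beta>0$ such that $Q+\beta\le\Lambda_+$ on $\mathcal T$ and $Q+\beta\le\Lambda_-$ on $\partial\mathcal T$.

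\subsection{A constrained min-max}
Let $0<\ud\le e^{-1/\e^2}$. We denote by $\mathcal P$ the compact set of parameters $\pp$ which satisfy $E\le\e$ and, for $i=1,\dots,k$,
\[
\begin{aligned}
&\text{(C1) }\ \delta_i\ge\ud, &&\text{(C2) }\ \delta_i\le\e d_i, &&\text{(C3) }\ |\xi_i-\xi_0|\ge r_0,\\
&\text{(C4) }\ \Lambda_-\le\Lambda\le\Lambda_+, &&\text{(C5) }\ \Xi\le\Lambda_0+1. &&
\end{aligned}
\]
It lies in the range \eqref{range} for a suitable $C_0$. By \eqref{td}, equality in (C2) occurs only very near $\partial\Omega$, where $d$ is smooth. Put
\[
\kappa_-=\e\,e^{-4\Lambda_-/\e},\qquad \kappa_+=\beta e^{-4\Lambda_+/\e},\qquad \mathcal W=\{\pp\in\mathcal P:\ -\kappa_-\le J\le-\kappa_+\}.
\]
On $\mathcal P$ we have $\mathcal M\le C\e^2-\sum_{i\ne l,\ i,l\ge1}\omega_{il}$. So \eqref{exp} yields
\begin{equation}\label{Esmall}
E\le C\e^2\quad\text{on }\mathcal W,
\end{equation}
and the condition $E\le\e$ is never active on $\mathcal W$.

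A tangent vector $Y$ at $\pp\in\mathcal W$ is \emph{admissible} if it preserves to first order those of (C1)--(C4) which are active at $\pp$, and if $d\Xi(Y)\ge0$ when (C5) is active. Note the direction of the last inequality: (C5) is an exit. We call $\pp\in\mathcal W$ \emph{stationary} if $dJ(Y)\ge0$ for all admissible $Y$.

\begin{proposition}\label{exist}
For small $\e$ and every $\ud$ as above there is a stationary point.
\end{proposition}

\begin{proof}
At each point of $\mathcal W$ some vector satisfies all the admissibility conditions strictly. To find one, keep $\xi_0$ fixed and increase all $\log\delta_i$, $i\ge1$, at unit rate. Move $\xi_i$ quickly away from $\partial\Omega$ if (C2) is active, and slowly away from $\xi_0$ if (C3) is active. Change $\delta_0$ slowly in the direction required by (C4).

Suppose that no point is stationary. Adding a small multiple of this vector to an admissible descent direction, and using a partition of unity, we obtain a smooth field $Y$ near $\mathcal W$ which is strictly admissible on $\mathcal W$ and has $dJ(Y)<0$. Let
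\[
\mathcal E=\{\pp\in\mathcal P:\ J\le-\kappa_-\ \text{ or }\ \Xi=\Lambda_0+1\}.
\]
A flow line starting in $\mathcal W$ stays in $\mathcal W$ until it reaches $\mathcal E$. It does so in bounded time and transversally, so the hitting time is continuous. Hence $\mathcal P\cap\{J\le-\kappa_+\}$ deforms within itself into $\mathcal E$, and the points with $J\le-\kappa_-$ do not move.

We embed $\mathcal T$ in $\mathcal P$ by taking $\xi=y$, $\delta_i=t_i\delta_0$ and $\Lambda=\max\{\Lambda_-,Q+\beta\}$. Then $F\le-\beta$, and \eqref{exp} gives $J\le-\beta\delta_0^2$ for small $\e$. Since $\delta_0^2=e^{-4\Lambda/\e}$, we have $J\le-\kappa_+$ on $\mathcal T$. On $\partial\mathcal T$ we have $\Lambda=\Lambda_-$, and so $J<-\kappa_-$.

By (C3) the map $\Theta$ is continuous on $\mathcal P$. On $\mathcal D=\mathcal P\cap\Theta^{-1}(q,\ell)$ the points $\xi_i$ are uniformly separated. Hence $E\le C\delta_0^2(1+A)$ and $\mathcal M=\delta_0^2F+o(E)$ there. By Lemma \ref{link}(d), for small $\e$,
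\[
J\ge16\pi^2\delta_0^2\,(\Xi-\Lambda_0+\Lambda_*-\Lambda)\quad\text{on }\mathcal D .
\]
As $\Xi\ge\Lambda_0$, this gives $J\ge-Ce^{-4\Lambda_*/\e}>-\kappa_-$ on $\mathcal D$. It also gives $J>0$ at the points of $\mathcal D$ where $\Xi=\Lambda_0+1$. So the deformation fixes $\partial\mathcal T$ and carries $\mathcal T$ off $\mathcal D$. This contradicts Lemma \ref{link}(c).
\end{proof}

\subsection{The constraints are not active}

\begin{proposition}\label{inactive}
Let $\e\to0$ along a sequence. For each $\e$ take any $\ud\le e^{-1/\e^2}$ and any stationary point. After passing to a subsequence and relabelling, the following holds for some $j$ with $K\le j\le k$.
\begin{itemize}
\item[(i)] $(\xi_0,\dots,\xi_j,t_1,\dots,t_j)$ converges to a critical point of $Q$ on $\X_j$, with value $\lim\Lambda\in(\Lambda_-,\Lambda_+]$, and $t_i\to0$ for $i>j$.
\item[(ii)] $E=O(\delta_0^2)$, and none of {\rm(C2)--(C5)} is active.
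\end{itemize}
\end{proposition}

\begin{proof}
We pass to subsequences freely, so that all the ratios below have limits in $[0,\infty]$. Call an index $i\ge1$ \emph{heavy} if $\delta_i/d_i\asymp\sqrt E$, and \emph{light} if $\delta_i/d_i=o(\sqrt E)$. By \eqref{Esmall}, an index for which (C2) is active is heavy. Since $\omega_{il}\le E$ and $\delta_i\le\e d_i$, two heavy indices with $d_i\asymp d_l$ satisfy
\begin{equation}\label{sep}
|\xi_i-\xi_l|\ge c\,d_i .
\end{equation}

\smallskip
\emph{Step 1. If $i$ is light, then $\omega_{il}=o(E)$ for all $l\ge1$, $l\ne i$.}
Suppose not. Among the light indices for which this fails, take $i$ with the smallest $\delta_i$. We claim that $\omega_{il}=o(E)$ whenever $l\ge1$ and $\delta_l<\delta_i$. For light $l$ this follows from the choice of $i$. For heavy $l$, the inequality $\delta_l<\delta_i$ forces $d_l=o(d_i)$. Then $|\xi_i-\xi_l|\ge d_i/2$ and $\omega_{il}\le4\delta_i^2/d_i^2=o(E)$.

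If $\delta_l\ge\delta_i$, then
\[
\delta_i\partial_{\delta_i}\omega_{il}=\omega_{il}\Big(1-2\omega_{il}\frac{\delta_i}{\delta_l}\Big)\ge\frac{\omega_{il}}2 .
\]
By \eqref{green}, all the other terms of $\delta_i\partial_{\delta_i}\mathcal M$ are $O(\sqrt E\,\delta_i/d_i)=o(E)$. So $\delta_i\partial_{\delta_i}J\le-cE$ by \eqref{exp}. But increasing $\delta_i$ is admissible, a contradiction.

\smallskip
\emph{Step 2. Heavy points stay away from $\partial\Omega$.}
Suppose that $i$ is heavy and $d_i\to0$. Blow up at the scale $d_i$ about the boundary point nearest to $\xi_i$. Let $\mathcal C$ be the set of heavy $m$ with $d_m\asymp d_i$ and $|\xi_m-\xi_i|=O(d_i)$. By \eqref{sep} the corresponding rescaled points converge to distinct points $z_m\in\R^4_+$.

For every $l\ge0$ we have $PU_l\le C\delta_l|x-\xi_l|^{-2}$ and $\delta_l\le C\sqrt E\,d_l$. Hence the bubbles with $l\notin\mathcal C$ are $o(\sqrt E/d_i)$ on compact subsets of $\R^4_+$ which avoid the limits of the rescaled points. By \eqref{proj} and \eqref{phi}, on such sets the rescaled functions satisfy
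\[
\frac{d_i\,u}{2\sqrt2\,\sqrt E}\to-\sum_{m\in\mathcal C}s_mG_+(\cdot,z_m)\quad\text{in }H^1,\qquad s_m=\lim\frac{\delta_m}{d_i\sqrt E}>0 .
\]
Take small balls of a common radius around the points $z_m$. Translate all the $\xi_l$ lying in these balls in the direction $e_4$ of the inner normal. This increases $d_l$ and, by Hopf's lemma, $G(\xi_0,\xi_l)$. So the variation is admissible. By \eqref{force} and \eqref{half} it strictly decreases $J$, a contradiction.

\smallskip
\emph{Step 3. The limit configuration; {\rm(C2)} and {\rm(C5)} are not active.}
If some index is heavy, Step 2 and \eqref{td} give $E=O(\delta_0^2)$. If none is heavy, Step 1 gives the same bound. So (C2) is not active, and $t_i\to0$ for light $i$. Label the heavy indices $1,\dots,j$, where possibly $j=0$. By \eqref{sep} and (C3), $(\xi_0,\dots,\xi_j,t_1,\dots,t_j)$ converges to some $(y,t)\in\X_j$. In the rest of the proof $F$, $\Xi$, $\psi$ and $\Lambda$ refer to this limit, unless a constraint is being discussed.

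By Step 1 and \eqref{exp},
\begin{equation}\label{lim1}
\frac J{\delta_0^2}\to16\pi^2F,\qquad \frac{\delta_i\partial_{\delta_i}J}{\delta_0^2}\to16\pi^2t_i\partial_{t_i}F,\qquad \frac{\delta_0\partial_{\delta_0}J}{\delta_0^2}\to32\pi^2(\Xi-\Lambda),
\end{equation}
for $1\le i\le j$. By \eqref{proj} and \eqref{phi}, $u/\delta_0\to2\sqrt2\,\psi$ in $H^1_{\rm loc}$ away from the limits of the points $\xi_l$. So \eqref{force} gives
\begin{equation}\label{lim2}
\frac1{\delta_0^2}\sum_{l:\ \xi_l\to y_i}\nabla_{\xi_l}J\to16\pi^2\nabla_{y_i}F,\qquad 0\le i\le j .
\end{equation}

Since $J<0$ we have $F\le0$. Increasing a heavy $\delta_i$ is admissible, so $t\cdot\nabla_tF\ge0$. By \eqref{euler}, $\Xi\le\Lambda\le\Lambda_+<\Lambda_0+1$. Thus (C5) is not active. The heavy rates are much larger than $\ud$, so they can now be varied in both directions. We obtain
\begin{equation}\label{weights}
\nabla_tF=0,\qquad F=\Xi-\Lambda .
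\end{equation}

\smallskip
\emph{Step 4. {\rm(C3)} is not active.}
For $1\le i\le j$ it is admissible to translate all the points converging to $y_i$ in the direction $y_i-y_0$. By \eqref{lim2} and \eqref{weights}, Lemma \ref{ball} applies to $(y,t)$. In particular (C3) is not active for heavy indices.

Suppose that it is active for a light index $i$, and that $\xi_i\to\bar y$. The force on this bubble may be far smaller than the errors in \eqref{exp}, so we need an exact argument. Put $e=\bar y-y_0$. By Lemma \ref{ball} there is a small ball $B$ centred at $\bar y$ such that $\psi$ is harmonic near $\bar B$, $\psi>0$ and $\partial_e\psi<0$ on $\bar B$, and $\bar y$ is the only limit of the points $\xi_l$ in $\bar B$. Let $w$ be the small solution of
\[
-\Delta w=\e w+w^3\ \text{ in }B,\qquad w=u\ \text{ on }\partial B .
\]
Then $w/\delta_0\to2\sqrt2\,\psi$ in $C^1(\bar B)$. So $w>0$, and $v=w-u$ satisfies $\partial_\nu v=o(\delta_0)$ on $\partial B$. We claim that $\partial_\nu v<0$.

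Let $z\in H^1_0(B)$ solve $-\Delta z=(u^-)^3-\sum c_{l\alpha}Z_{l\alpha}$, and let $G_B$ be the Green function of $B$. On a core $D_l\subset B$ we have, by \eqref{phi},
\[
\int_{D_l}(u^-)^3\ge c\,\delta_l,\qquad |c_{l\alpha}Z_{l\alpha}|\le CE\delta_l^{-3}.
\]
Since the cores shrink to the centre of $B$, we also have
\[
\int_{D_l}G_B(x,x')\,dx'\le C\delta_l^4\inf_{x'\in D_l}G_B(x,x')\qquad\text{for all }x\in B.
\]
As $E\to0$, it follows that $z\ge c\sum_l\delta_l\inf_{D_l}G_B(x,\cdot)$. Hence $z>0$ in $B$ and $\partial_\nu z<0$ on $\partial B$. Next, $z-v=u+z-w\in H^1_0(B)$ satisfies
\[
-\Delta(z-v)=\e(u-w)+(u^+)^3-w^3\le\big(\e+3(u^+)^2\big)(z-v)^+ .
\]
Since $\|u^+\|_{L^4(B)}\to0$, testing with $(z-v)^+$ and using Sobolev's inequality gives $v\ge z$. This proves the claim.

Now $\Pi(w)=0$, and $\nabla u=\nabla w-(\partial_\nu v)\nu$ on $\partial B$. Substituting in \eqref{poh} we find
\[
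\sum_{\xi_l\in B}e\cdot\nabla_{\xi_l}J=\Pi(u)-\Pi(w)=\int_{\partial B}(-\partial_\nu v)\Big(\partial_ew-\frac12\,\partial_\nu v\;e\cdot\nu\Big)<0 .
\]
Translating these points in the direction $e$ is admissible, a contradiction. So (C3) is not active. All the points can therefore be moved freely, and \eqref{lim2} gives $\nabla_yF=0$.

\smallskip
\emph{Step 5. {\rm(C4)} is not active.}
Suppose that $\Lambda=\Lambda_+$ along the sequence. Increasing $\delta_0$ is admissible, so $F\ge0$ by \eqref{lim1} and \eqref{weights}. But $J\le-\kappa_+=-\beta\delta_0^2$ gives $F<0$.

Suppose that $\Lambda=\Lambda_-$ along the sequence. Then $|J|\le\kappa_-=\e\delta_0^2$, so $F=0$. Thus $\Lambda_-$ is a critical value of $Q$ on $\X_j$, contrary to Lemma \ref{link}(a).

Hence $\partial_{\delta_0}J=0$, and $F=0$ by \eqref{lim1} and \eqref{weights}. So $(y,t)$ is a critical point of $Q$ with value $\Lambda\in(\Lambda_-,\Lambda_+]$. Lemma \ref{few} gives $j\ge K$.
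\end{proof}

\subsection{Proof of Theorem \ref{main}: completed}
By Proposition \ref{inactive} and an argument by contradiction, there are $\e_0$ and $C$ such that for $\e<\e_0$ and every $\ud$, each stationary point has $E\le C\delta_0^2$ and none of (C2)--(C5) is active. By Proposition \ref{red}(i), at such a point $c_{i\alpha}=0$ unless $i\ge1$ and $\delta_i=\ud$.

Fix $\e<\e_0$, take stationary points given by Proposition \ref{exist}, and let $\ud\to0$. Along a subsequence the parameters converge and $u$ converges weakly to some $u_\e$. If $\delta_i\to0$, then $PU_i\rightharpoonup0$ in $H^1_0(\Omega)$ and $c_{i\alpha}Z_{i\alpha}\rightharpoonup0$ in $L^{4/3}(\Omega)$. Otherwise $c_{i\alpha}=0$ eventually, and $\xi_i$ converges to an interior point by (C2). So $u_\e$ solves \eqref{pb}. By \eqref{phi} it has the form \eqref{form}, where the sum runs over the bubbles that survive.

For each $\e$, choose $\ud$ in the above subsequence so small that $\xi_i$, $t_i$ and $\Lambda$ differ from their limits by less than $\e$. Proposition \ref{inactive}, applied to these stationary points, gives assertion (i) and $\delta_i=o(\delta_0)$ for $i>j$. In particular $m\ge K$ for small $\e$.

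It remains to show that the bubbles with $i>j$ stay away from $y_0,\dots,y_j$. For $y_0$ this is (C3). Let $1\le l\le j$ and let $r$ be small. Away from the limits of the points $\xi_i$ we have $u_\e/\delta_0\to2\sqrt2\,\psi$ locally uniformly. Hence $u_\e\le-c\delta_0$ on $\partial B(y_l,3r)$. The $L^4$ norm of $u_\e^+$ in this ball tends to zero, so testing \eqref{pb} with $u_\e^+$ gives $u_\e^+=0$ there. Thus $v=-u_\e$ is superharmonic and $v\ge c\delta_0$ in the ball.

We use the following Harnack inequality of Li and Zhang \cite{LZ}: if $V>0$ solves $-\Delta V=V^3+V$ in a ball $B_{3R}\subset\R^4$ and $\max_{\bar B_R}V\ge1$, then $\max_{\bar B_R}V\cdot\min_{\bar B_{2R}}V\le CR^{-2}$, with an absolute constant $C$. Applied to $V(x)=\e^{-1/2}v(y_l+\e^{-1/2}x)$, it gives $v\le C/\delta_0$ in $B(y_l,r)$, for fixed $r$. If $\xi_i\to y_l$, then \eqref{form} shows that the maximum of $v$ in this ball is at least $c/\delta_i$. So $i\le j$, and the proof is complete. \qed

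\section{Generic domains}\label{sec:gen}

We use the transversality method of Saut and Temam \cite{ST}.

\begin{lemma}\label{morse}
For a residual set of smooth bounded domains, all the critical points of $Q$ on all the spaces $\X_j$ are nondegenerate.
\end{lemma}

\begin{proof}
Move $\partial\Omega$ with a smooth normal velocity $\theta$. By Hadamard's formula, the variation of $Q$ at a fixed configuration is
\[
\dot Q=-\frac1{4\pi^2}\int_{\partial\Omega}(\partial_\nu\hat\psi)^2\,\theta,\qquad \hat\psi=\frac\psi{\sqrt{1+|t|^2}} .
\]
Suppose that a tangent vector $Y$ to $\X_j$ satisfies $d\dot Q(Y)=0$ for all $\theta$. Then $\partial_\nu\hat\psi\cdot\partial_\nu(Y\hat\psi)=0$ on $\partial\Omega$. Both $\hat\psi$ and $Y\hat\psi$ vanish on $\partial\Omega$ and are harmonic away from the points $y_i$. By unique continuation $\partial_\nu\hat\psi\ne0$ on a dense subset of $\partial\Omega$, and then $Y\hat\psi\equiv0$. Inspecting the singularities gives $Y=0$. So $\theta\mapsto\nabla\dot Q$ is onto at every point of $\X_j$.

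Let $\X_j^n$ be the compact set where $1/n\le t_i\le n$ and the points are at distance at least $1/n$ from each other and from the boundary. The domains for which all critical points in $\X_j^n$ are nondegenerate form an open set. This set is dense: finitely many velocities give surjectivity on $\X_j^{2n}$, and Sard's theorem applies to the corresponding finite-dimensional family of domains. We intersect these sets over $j$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\Omega$ be as in Lemma \ref{morse}. By Theorem \ref{main}, for infinitely many $j$ the function $Q$ has a critical point in $\X_j$ with value $\bar\Lambda>0$, and this point is nondegenerate. Apply Proposition \ref{red} with $k=j$, for $(\xi,t,\Lambda)$ near this point and near $\bar\Lambda$. By \eqref{exp} and \eqref{force},
\[
\frac1{16\pi^2\delta_0^2}\Big(\nabla_\xi J,\ (\delta_i\partial_{\delta_i}J)_{i\ge1},\ \sum_{i\ge0}\delta_i\partial_{\delta_i}J\Big)\to\big(\nabla_yF,\ (t_i\partial_{t_i}F)_{i\ge1},\ 2F\big)
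\]
uniformly. Since $F=(Q-\Lambda)(1+|t|^2)$, the limit field has a nondegenerate zero at our critical point with $\Lambda=\bar\Lambda$. By degree theory, for every small $\e$ the function $J$ has a critical point, and these critical points converge to that zero. Proposition \ref{red}(i) and \eqref{phi} conclude the proof.
\end{proof}

\appendix
\section{Some estimates}\label{app}

We prove Proposition \ref{red}. The scheme is the standard one of \cite{Ba,BC,R}, and we check that it is uniform in the range \eqref{range}.

\subsection{The error and the energy of the ansatz}
As $\omega_{il}\to0$,
\begin{equation}\label{A1}
\|U_i^2U_l\|_{4/3}\le C\omega_{il},\qquad \int U_i^2U_l^2=o(\omega_{il}),\qquad \int_{\R^4}U_i^3U_l=32\pi^2\omega_{il}+o(\omega_{il}).
\end{equation}
The last expansion remains valid after applying $\delta_i\partial_{\delta_i}$ or $\delta_l\partial_{\delta_l}$; see \cite{Ba}. By conformal invariance these integrals depend only on $\omega_{il}$, so the estimates can be checked on concentric bubbles.

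Put $\varphi_i=U_i-PU_i$. We have (see \cite{R})
\begin{equation}\label{A2}
\|\varphi_i\|_\infty\le C\frac{\delta_i}{d_i^2},\qquad \|\varphi_i\|_4\le C\frac{\delta_i}{d_i},\qquad \|U_i^2\|_{4/3}+\|U_i\|_{L^{4/3}(\Omega)}\le C\delta_i .
\end{equation}
Moreover $|\zeta_{i\alpha}|\le U_i$, and hence $|\zeta_{i\alpha}-P\zeta_{i\alpha}|\le\varphi_i$ by the maximum principle. Both $I'(W)$ and $I''(W)P\zeta_{i\alpha}$ are bounded pointwise by a sum of terms $CU_m^2\varphi_m$, $CU_m^2U_l$ with $m\ne l$, and $\e U_m$. Therefore
\begin{equation}\label{A3}
\|I'(W)\|_{H^{-1}}+\|I''(W)P\zeta_{i\alpha}\|_{H^{-1}}\le C(E+\e\sqrt E).
\end{equation}

Next we treat the linear term. We have $\int_\Omega U_iU_l\le C\omega_{il}$ for $i\ne l$. The integrals $\int(PU_i)^2$, $\int PU_i\,P\zeta_{i0}$ and $\int_\Omega U_i^2$ all equal $16\pi^2\delta_i^2\log(d_i/\delta_i)+O(E)$. Furthermore
\[
\e\delta_i^2\log\frac{d_i}{\delta_i}=2\Lambda\delta_i^2+\e\delta_0^2\,t_i^2\log\frac{d_i}{t_i}.
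\]
Here $t_i^2|\log(d_i/t_i)|\le C(1+t_i^2/d_i^2)$. This is clear if $t_i\le d_i$, and otherwise it follows from $t_i/d_i\le Cd_i^{-2}$, which is \eqref{td}. Hence
\begin{equation}\label{A4}
\frac\e2\int W^2=16\pi^2\Lambda\sum_i\delta_i^2+O(\e E),\qquad \e\int U_i|W|\le CE,
\end{equation}
and the first formula may be differentiated by $\delta_i\partial_{\delta_i}$ with $\Lambda$ fixed.

The function $\varphi_l$ is harmonic and $\int_{\R^4}U_i^3=8\sqrt2\pi^2\delta_i$. So the mean value property on $B(\xi_i,d_i)$, \eqref{proj} and \eqref{A2} give, for all $i$ and $l$,
\[
\int_\Omega U_i^3\varphi_l=32\pi^2\delta_i\delta_lH(\xi_i,\xi_l)+O(E^2).
\]
Expanding $W^4$ and using \eqref{A1} and \eqref{A2}, we get
\[
\int_\Omega\Big(\frac{|\nabla W|^2}2-\frac{W^4}4\Big)=(k+1)b+\frac12\sum_i\int_\Omega U_i^3\varphi_i-\frac12\sum_{i\ne l}\sigma_i\sigma_l\int_\Omega U_i^3PU_l+o(E).
\]
The operator $\delta_i\partial_{\delta_i}$ preserves the pointwise bounds on $U_i$ and $\varphi_i$, so the same computations apply to the derivative. With \eqref{A4} we conclude that
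\begin{equation}\label{A5}
I(W)=(k+1)b+16\pi^2\mathcal M+o(E),\qquad \delta_i\partial_{\delta_i}I(W)=16\pi^2\delta_i\partial_{\delta_i}\mathcal M+o(E).
\end{equation}

\subsection{Proof of Proposition \ref{red}}
By symmetry, \eqref{A1} and \eqref{A2},
\begin{equation}\label{A6}
\int Z_{i\alpha}P\zeta_{l\alpha'}=
\begin{cases}
\gamma_\alpha+O(E)&\text{if }(i,\alpha)=(l,\alpha'),\\
O(E)&\text{otherwise,}
\end{cases}
\end{equation}
where $\gamma_\alpha=\int Z_{i\alpha}\zeta_{i\alpha}$ is a positive constant. Consider the linear problem
\[
-\Delta\phi-\e\phi-3W^2\phi-\sum c_{i\alpha}Z_{i\alpha}=f,\qquad \int\phi Z_{i\alpha}=a_{i\alpha}.
\]
It is Fredholm of index zero. We claim that $\|\phi\|+|c|\le C(\|f\|_{H^{-1}}+|a|)$ for small $\e$.

Otherwise there is a sequence with $\|\phi\|+|c|=1$ and $\e,f,a\to0$. Testing with $P\zeta_{i\alpha}$ and using \eqref{A3} and \eqref{A6} gives $c\to0$. Since $E\to0$, the functions $\delta_i\phi(\xi_i+\delta_i\,\cdot)$ converge weakly in $\mathcal D^{1,2}(\R^4)$ to a solution of $-\Delta\phi_\infty=3U_{1,0}^2\phi_\infty$. Such a solution is a combination of the five derivatives of the bubble \cite{BE}, and the side conditions force $\phi_\infty=0$. So $\int U_i^2\phi^2\to0$ for each $i$. Testing with $\phi$ then gives $\|\phi\|\to0$, a contradiction.

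For $u=W+\phi$ the side conditions in \eqref{aux} read $\int\phi Z_{i\alpha}=a_{i\alpha}$ with $a=O(E)$. By \eqref{A3}, the contraction principle gives a unique small solution of \eqref{aux}, and $\|\phi\|\le C(E+\e\sqrt E)$. It depends smoothly on $\pp$ by the implicit function theorem. By \eqref{A3},
\begin{equation}\label{A7}
I(u)=I(W)+o(E),\qquad I'(u)P\zeta_{i\alpha}=I'(W)P\zeta_{i\alpha}+o(E).
\end{equation}
The last term is $O(E)$, by \eqref{A1}, \eqref{A2} and \eqref{A4}. So \eqref{A6} gives $|c|\le CE$ and $I'(u)P\zeta_{i\alpha}=\gamma_\alpha c_{i\alpha}+o(E)$.

Finally, let $\partial$ be $\delta_i\partial_{\delta_i}$ if $\alpha=0$ and $\delta_i\partial_{(\xi_i)_\alpha}$ otherwise. All the integrals $\int uZ_{l\alpha'}$ are constant, and $Z_{l\alpha'}$ does not depend on the $i$-th bubble when $l\ne i$. Hence
\[
\partial J=-\sum_{\alpha'}c_{i\alpha'}\int u\,\partial Z_{i\alpha'}=\sigma_i\gamma_\alpha c_{i\alpha}+o(1)\sum_{\alpha'}|c_{i\alpha'}| .
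\]
This proves (i). For $\alpha=0$ it shows, together with \eqref{A7}, that $\delta_i\partial_{\delta_i}J=\delta_i\partial_{\delta_i}I(W)+o(E)$. Then (ii) follows from \eqref{A5} and \eqref{A7}. \qed

\begin{thebibliography}{99}

\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. Ser. 182, Longman, 1989.

\bibitem{BC} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988), 253--294.

\bibitem{BDP} T. Bartsch, T. D'Aprile, A. Pistoia, Multi-bubble nodal solutions for slightly subcritical elliptic problems in domains with symmetries, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 1027--1047.

\bibitem{BMP} T. Bartsch, A. M. Micheletti, A. Pistoia, On the existence and the profile of nodal solutions of elliptic equations involving critical growth, \emph{Calc. Var. Partial Differential Equations} 26 (2006), 265--282.

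\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{DKM} M. del Pino, M. Kowalczyk, M. Musso, Singular limits in Liouville-type equations, \emph{Calc. Var. Partial Differential Equations} 24 (2005), 47--81.

\bibitem{DMPP} M. del Pino, M. Musso, F. Pacard, A. Pistoia, Large energy entire solutions for the Yamabe equation, \emph{J. Differential Equations} 251 (2011), 2568--2597.

\bibitem{GT} M. Grossi, F. Takahashi, Nonexistence of multi-bubble solutions to some elliptic equations on convex domains, \emph{J. Funct. Anal.} 259 (2010), 904--917.

\bibitem{GLPY} Y. Guo, B. Li, A. Pistoia, S. Yan, Infinitely many non-radial solutions to a critical equation on annulus, arXiv:1804.01687.

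\bibitem{H} Z.-C. Han, Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 159--174.

\bibitem{KL} T. K\"onig, P. Laurain, Fine multibubble analysis in the higher-dimensional Brezis--Nirenberg problem, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 41 (2024).

\bibitem{LVWW} F. Li, G. Vaira, J. Wei, Y. Wu, Construction of bubbling solutions of the Brezis--Nirenberg problem in general bounded domains (I): the dimensions 4 and 5, arXiv:2503.09250.

\bibitem{LZ} Y. Y. Li, L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, \emph{J. Anal. Math.} 90 (2003), 27--87.

\bibitem{MiP} A. M. Micheletti, A. Pistoia, On the effect of the domain geometry on the existence of sign changing solutions to elliptic problems with critical and supercritical growth, \emph{Nonlinearity} 17 (2004), 851--866.

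\bibitem{MP} M. Musso, A. Pistoia, Multispike solutions for a nonlinear elliptic problem involving the critical Sobolev exponent, \emph{Indiana Univ. Math. J.} 51 (2002), 541--579.

\bibitem{PRV1} A. Pistoia, G. M. Rago, G. Vaira, Multi-bubble solutions for the Brezis--Nirenberg problem in four dimensions, \emph{Calc. Var. Partial Differential Equations} 65 (2026), Paper No. 37.

\bibitem{PRV2} A. Pistoia, G. M. Rago, G. Vaira, Sign-changing multi-bubble solutions for the Brezis--Nirenberg problem in four dimensions, arXiv:2608.21239.

\bibitem{PRV3} A. Pistoia, G. M. Rago, G. Vaira, One bubble against a ring: new sign-changing solutions of the Brezis--Nirenberg problem, arXiv:2610.26107.

\bibitem{PR} A. Pistoia, S. Rocci, The Brezis--Nirenberg problem in 4D, \emph{Discrete Contin. Dyn. Syst. Ser. S} 17 (2024), 1562--1572.

\bibitem{PW} A. Pistoia, T. Weth, Sign changing bubble tower solutions in a slightly subcritical semilinear Dirichlet problem, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007), 325--340.

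\bibitem{Pr} B. Premoselli, Towers of bubbles for Yamabe-type equations and for the Br\'ezis--Nirenberg problem in dimensions $n\ge7$, arXiv:2009.01515.

\bibitem{Ra} G. M. Rago, Sign-changing bubbling solutions on polygons for the Brezis--Nirenberg problem in high dimensions, arXiv:2610.26180.

\bibitem{R} O. Rey, The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent, \emph{J. Funct. Anal.} 89 (1990), 1--52.

\bibitem{ST} J.-C. Saut, R. Temam, Generic properties of nonlinear boundary value problems, \emph{Comm. Partial Differential Equations} 4 (1979), 293--319.

\bibitem{SS} J. Sou\v cek, V. Sou\v cek, Morse--Sard theorem for real-analytic functions, \emph{Comment. Math. Univ. Carolinae} 13 (1972), 45--51.

\bibitem{Z} Z. Zhao, Green function for Schr\"odinger operator and conditioned Feynman--Kac gauge, \emph{J. Math. Anal. Appl.} 116 (1986), 309--334.

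\end{thebibliography}

\end{document}
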